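\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\dd}{{\rm d}}

\title{Conditioning subordinators and last zeros: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kyprianou, Rivero and \c{S}eng\"ul used a slow exponential clock to condition a
subordinator to stay in a strip, and a Markov process to have no zeros after a
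given time. We give short proofs of both limit theorems. The first reduces to
bounded convergence under a Campbell measure and needs no strong Markov
property. The second follows from one identity for the local time and needs no
path decomposition. An example shows that, under one of its two alternative
hypotheses, the second theorem can fail at unbounded stopping times.
\end{abstract}

\section{Introduction}

Throughout, $\D$ is the set of c\`adl\`ag paths in $\R\cup\{\Delta\}$ that
remain at the isolated point $\Delta$ from their lifetime $\zeta$ onwards. We
write $X$ for the co-ordinate process and $\F_t=\sigma(X_s:s\le t)$. Stopping
times may be those of $(\F_t)$ or of $(\F_{t+})$. The variable $\e_q$ is
exponential with rate $q$ and independent of $X$, and $k_s\omega$ is the path
equal to $\omega$ on $[0,s)$ and to $\Delta$ afterwards. If $T$ is a stopping
time, $A\in\F_T$, $s>0$ and $\omega$ has infinite lifetime, then
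\begin{equation}\label{kill}
 k_s\omega\in A\cap\{T<\zeta\}
 \quad\Longleftrightarrow\quad
 \omega\in A\cap\{T<s\}.
\end{equation}
Indeed, $\zeta(k_s\omega)=s$, and $A\cap\{T<s\}$ depends only on the path on
$[0,s)$, being the union of the events $A\cap\{T<r\}\in\F_r$ over $r<s$. This
is the easy half of Galmarino's test.

A classical way to condition on an event of probability zero is to impose it up
to time $\e_q$ and let $q\downarrow0$. Chaumont \cite{C} and Chaumont and Doney
\cite{CD} treated L\'evy processes conditioned to stay positive in this way.
Kyprianou, Rivero and \c{S}eng\"ul \cite{KRS} state two further limits of this
kind, and call each a main result. Their Theorem~2.2 keeps a subordinator below
a level $a$. Their Theorem~3.1 forbids a Markov process to visit the origin
after time $a$. The purpose of this note is to simplify the proofs of both. No
result of \cite{KRS} is used.

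In Section~\ref{sub} we prove the first theorem for all subordinators and all
stopping times. The argument in \cite{KRS} starts from a supermartingale and its
$h$-transform. It combines the strong Markov property, lack of memory and
convergence of $q$-potentials, and its last step takes for granted that the
$h$-transform formula extends to stopping times. We construct the limit
directly, and none of these steps is needed. The device we use is not new. Evans
and Hening \cite[Section~2 and Proposition~3.1]{EH} observed that conditioning a
random set of finite mean length to contain $\e_q$ leads to its Campbell
measure, and identified such measures with $h$-transforms at fixed times.
Representing a supermartingale by a measure on paths and times goes back to
F\"ollmer \cite{F}. What we add in that section is the application to the strip,
the passage to stopping times through \eqref{kill}, and an error bound.

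In Section~\ref{markov} we turn to the second theorem. Here the random set has
infinite mean length unless the origin is positive recurrent, so the argument of
\cite{EH} does not apply. The proof in \cite{KRS} splits the path at its last
zero by excursion theory, takes limits in the two pieces and concatenates them.
We replace this by one identity, Lemma~\ref{key}. It has the two-term form
familiar from local time penalisation \cite{RVY,TY}, and rests on the standard
link between hitting times and the potential of the local time, as used in
\cite{YY,TY}. The theorem in \cite{KRS} is stated for all stopping times under
either of two hypotheses. We prove it as stated under one of them, and for
bounded stopping times under the other. Section~\ref{example} shows that the
unrestricted statement is false in the latter case. We do not revisit the
excursion description of the limit in \cite[Theorem~3.2]{KRS}.

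The principle behind both proofs is the same. Each conditioning asks that $\e_q$
fall in a random interval, so the clock can be integrated out along each path
before the Markov property is used.

\section{Conditioning a subordinator to stay below a level}\label{sub}

In this section $(X,\P_x)$ is a non-constant subordinator issued from $x$. Its
renewal function is
\[
 U(z)=\int_0^\infty\P_0(X_s\le z)\,\dd s,\qquad z\in\R.
\]
It vanishes for $z<0$ and is positive for $z>0$. It is finite because
$\P_0(X_s\le z)\le e^z\,\E_0[e^{-X_1}]^s$. Fix $a>0$ and $x\in[0,a]$ with
$U(a-x)>0$, and put $\tau=\inf\{s\ge0:X_s>a\}$. Since $X$ is non-decreasing,
the set $\{s:X_s\le a\}$ is $[0,\tau)$ or $[0,\tau]$. Stationarity and
independence of the increments after a fixed time $t$ therefore give
\begin{equation}\label{mean}
 \E_x\big[(\tau-t)^+\,\big|\,\F_t\big]
 =\int_t^\infty\P_x(X_s\le a\,|\,\F_t)\,\dd s=U(a-X_t).
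\end{equation}

\subsection{Construction of the conditioned process}

The law of the conditioned subordinator is specified by
\begin{equation}\label{def}
 \P^\downarrow_x(A;\,t<\zeta)=\E_x\left[\frac{U(a-X_t)}{U(a-x)};\,A\right],
 \qquad t\ge0,\ A\in\F_t.
\end{equation}
The events $A\cap\{t<\zeta\}$ form a $\pi$-system generating the
$\sigma$-field of $\D$, so at most one probability measure satisfies
\eqref{def}. The next result is Theorem~2.2 of \cite{KRS}, together with the
existence of that measure.

\begin{theorem}\label{main1}
There is a probability measure $\P^\downarrow_x$ satisfying \eqref{def}. For
every stopping time $T$ and every $A\in\F_T$,
\[
 \P^\downarrow_x(A;\,T<\zeta)
 =\lim_{q\downarrow0}\P_x(A;\,T<\e_q\,|\,\e_q<\tau).
\]
\end{theorem}

\begin{proof}
By \eqref{mean} with $t=0$,
\[
 \mu(\dd\omega,\dd s)=\frac{\1_{\{s<\tau(\omega)\}}}{U(a-x)}\,
 \P_x(\dd\omega)\,\dd s
\]
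is a probability measure on $\D\times(0,\infty)$. Let $\P^\downarrow_x$ be the
law of $k_s\omega$ under $\mu$. By \eqref{kill},
\[
 \P^\downarrow_x(A;\,T<\zeta)=\mu(A;\,T<s).
\]
For $T=t$ the right-hand side is $\E_x[(\tau-t)^+;A]/U(a-x)$, so \eqref{mean}
gives \eqref{def}.

The pair $(X,\e_q)$ has law $qe^{-qs}\P_x(\dd\omega)\,\dd s$. Given
$\e_q<\tau$, its law is thus proportional to $e^{-qs}\mu$. By bounded
convergence, as $q\downarrow0$,
\[
 \P_x(A;\,T<\e_q\,|\,\e_q<\tau)
 =\frac{\mu(e^{-qs};\,A,\,T<s)}{\mu(e^{-qs})}
 \longrightarrow\mu(A;\,T<s).\qedhere
\]
\end{proof}

\begin{remark}
The definition displayed in \cite{KRS} carries a factor $\1_{\{X_t<a\}}$,
whereas the proof there ends with the weak inequality, which is \eqref{def}. The
two agree when $U(0)=0$, that is, unless $X$ is compound Poisson. In general the
weak inequality is the correct one. For a Poisson process with $x=0$, $a$ an
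integer, $T=1$ and $A=\{X_1=a\}$, the limit is $\P_0(A)/(a+1)$, while the strict
inequality would give $0$.
\end{remark}

\subsection{Rate of convergence and terminal value}

The same construction shows that the convergence is uniform in $T$ and $A$.

\begin{corollary}
For all $q>0$, all stopping times $T$ and all $A\in\F_T$,
\[
 \big|\P^\downarrow_x(A;\,T<\zeta)-\P_x(A;\,T<\e_q\,|\,\e_q<\tau)\big|
 \le q\,U(a-x).
\]
\end{corollary}

\begin{proof}
The probability measure $\mu_q=e^{-qs}\mu/\mu(e^{-qs})$ has density at least
$1-qs$ with respect to $\mu$. Hence $\mu(C)-\mu_q(C)\le q\int s\,\dd\mu$ for
every event $C$, and taking complements bounds the absolute value. Finally, by
\eqref{def} and the monotonicity of $U$,
\[
 \int s\,\dd\mu=\int_0^\infty\P^\downarrow_x(t<\zeta)\,\dd t
 \le\int_0^\infty\P_x(X_t\le a)\,\dd t=U(a-x).\qedhere
\]
\end{proof}

The terminal value can also be read off from $\mu$. As $X_{s-}=X_s$ for almost
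every $s$,
\[
 \P^\downarrow_x(\zeta\in\dd s,\ X_{\zeta-}\in\dd y)
 =\frac{\dd s\,\P_x(X_s\in\dd y)}{U(a-x)},\qquad y\in[x,a].
\]
Integrating over $s$ recovers \cite[Lemma~2.3]{KRS}.

\section{Conditioning a Markov process on an early last zero}\label{markov}

Now let $(X,\P_x)$, $x\in\R$, be a c\`adl\`ag strong Markov process on $\R$ for
which $0$ is regular, as in \cite[Chapter~IV]{B}. Its local time $L$ at $0$ is a
continuous additive functional, constant on every interval free of zeros. Let
$\eta$ be the excursion measure, and let $\beta\ge0$ be such that
$\beta L_t=\int_0^t\1_{\{X_s=0\}}\dd s$. We quote two standard facts. The
Laplace exponent of the inverse local time \cite[Theorem~IV.8]{B} gives
\begin{equation}\label{rq}
 r_q:=\E_0\left[\int_0^\infty e^{-qs}\,\dd L_s\right]
 =\frac1{q\beta+\eta(1-e^{-q\zeta})},\qquad q>0.
\end{equation}
If the excursions $\epsilon_i$ begin at times $\ell_i$, the compensation formula
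\cite[Corollary~IV.11]{B} states that, for measurable $\Psi\ge0$,
\begin{equation}\label{comp}
 \E_x\Big[\sum_i\Psi(\ell_i,\epsilon_i)\Big]
 =\E_x\left[\int_0^\infty\eta\big(\Psi(s,\cdot)\big)\,\dd L_s\right].
\end{equation}
In particular, almost surely no excursion begins at a given fixed time.

Write $d_t=\inf\{s\ge t:X_s=0\}$, $T_0=d_0$ and
$g_t=\sup\{s\le t:X_s=0\}$. Fix $a>0$. We condition on
\[
 B_q:=\{g_{\e_q}<a\}=\{T_0\le\e_q<d_a\}.
\]
The first event is understood to require a zero in $[0,\e_q]$; this is the
convention under which its probability is computed in
\cite[Lemma~3.5]{KRS}. The two events agree almost surely, since no excursion
begins at time $a$. Put
\[
 V^{(q)}=\E_x\left[\int_0^ae^{-qs}\,\dd L_s\right],\qquad
 V=\E_x[L_a]\le e^ar_1,\qquad
 h_q(y)=r_q\,\P_y(T_0>\e_q).
\]
We fix $x$ with $V>0$, which by Lemma~\ref{key} below just says that
$\P_x(B_q)>0$. The hypotheses of \cite{KRS} are (A) and one of (B1), (B2):
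\begin{itemize}
\item[(A)] $h(y)=\lim_{q\downarrow0}h_q(y)$ exists for every $y$;
\item[(B1)] $h_q\le H$ for all $q$, where $H$ is measurable and
 $K:=\sup_t\eta(H(\epsilon_t);\,t<\zeta)<\infty$;
\item[(B2)] $q\mapsto h_q(y)$ is monotone for every $y$.
\end{itemize}

\begin{theorem}\label{main2}
Assume (A) and one of (B1), (B2). There is a probability measure
$\P^{\leftarrow a}_x$ on $\D$ such that
\begin{equation}\label{limit}
 \P^{\leftarrow a}_x(A;\,T<\zeta)
 =\lim_{q\downarrow0}\P_x(A;\,T<\e_q\,|\,B_q),\qquad A\in\F_T,
\end{equation}
for every stopping time $T$ under (B2), and for every bounded stopping time $T$
under (B1). For $t\ge0$ and $A\in\F_t$,
\[
 \P^{\leftarrow a}_x(A;\,t<\zeta)
 =\frac1V\,\E_x\big[h(X_t)\1_{\{T_0\le t<d_a\}}+L_{t\vee a}-L_t;\,A\big].
\]
\end{theorem}

The proof rests on the following identity, which needs none of the hypotheses.
For a stopping time $T$ and $q\ge0$, with $h_0=h$, set
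\[
 W^{(q)}_T=e^{-qT}h_q(X_T)\1_{\{T_0\le T<d_a\}}
 +\int_T^{T\vee a}e^{-qs}\,\dd L_s,
\]
with the value $0$ on $\{T=\infty\}$.

\begin{lemma}\label{key}
For $q>0$, every stopping time $T$ and every $A\in\F_T$,
\[
 r_q\,\P_x(A;\,T<\e_q,\,B_q)=\E_x\big[W^{(q)}_T;\,A\big].
\]
In particular, $r_q\,\P_x(B_q)=V^{(q)}$.
\end{lemma}

\begin{proof}
Split the event $\{T<\e_q\}\cap B_q$ according to whether $[T,\e_q]$ contains a
zero. Up to a null set, it is the disjoint union of
\[
 \{T_0\le T<d_a,\ T<\e_q<d_T\}
 \qquad\text{and}\qquad
 \{d_T\le\e_q<d_{T\vee a}\}.
\]
Its conditional probability given $X$ is therefore
\begin{equation}\label{split}
 \1_{\{T_0\le T<d_a\}}\big(e^{-qT}-e^{-qd_T}\big)
 +\big(e^{-qd_T}-e^{-qd_{T\vee a}}\big).
\end{equation}
Multiply by $r_q\1_A$ and take expectations. By the strong Markov property at
$T$, the first term of \eqref{split} gives the first term of $W^{(q)}_T$. For
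the second, let $S$ be $T$ or $T\vee a$. The local time is constant on
$[S,d_S]$, and $X_{d_S}=0$ when $d_S<\infty$. The strong Markov property at
$d_S$ thus gives
\[
 r_q\,\E_x\big[e^{-qd_S};\,A\big]
 =\E_x\left[\int_S^\infty e^{-qs}\,\dd L_s;\,A\right].
\]
Subtracting the two cases yields the second term of $W^{(q)}_T$. For the last
claim take $T=0$, $A=\D$, and note that $h_q(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
We first check that
\begin{equation}\label{conv}
 \P_x(A;\,T<\e_q\,|\,B_q)=\frac{\E_x[W^{(q)}_T;\,A]}{V^{(q)}}
 \longrightarrow\frac{\E_x[W^{(0)}_T;\,A]}{V}
\end{equation}
for every $T$ under (B2), and for constant $T=t$ under (B1). By (A) we have
$W^{(q)}_T\to W^{(0)}_T$ pointwise, so an integrable bound for $q\le1$ suffices.
Under (B2), $h_q\le h+h_1\le h+r_1$, whence $W^{(q)}_T\le W^{(0)}_T+r_1$.
Moreover $\E_x[W^{(0)}_T]\le V$, by Fatou's lemma and the bound
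$\E_x[W^{(q)}_T]\le V^{(q)}$ from Lemma~\ref{key}. Under (B1),
\[
 W^{(q)}_t\le H(X_t)\1_{\{T_0\le t<d_a,\ X_t\ne0\}}+L_a.
\]
On the event in the indicator, $t$ almost surely lies inside an excursion begun
before time $a$. By \eqref{comp}, the first term has mean at most $KV$.

Next let $Q_q$ be the law of $k_{\e_q}X$ given $B_q$. For $C\in\F_t$,
\[
 Q_q(C)=\P_x(C;\,t<\e_q\,|\,B_q)
 +\frac{qr_q}{V^{(q)}}\int_0^te^{-qs}\,
 \P_x(k_sX\in C,\ T_0\le s<d_a)\,\dd s.
\]
By \eqref{rq}, $qr_q$ decreases to some $\rho\ge0$ as $q\downarrow0$. Together
with \eqref{conv}, this shows that $Q_q(C)$ converges and that the limit is a
measure in $C\in\F_t$. Being setwise limits of the $Q_q$, these measures have
mass one and are consistent in $t$. Kolmogorov's extension theorem
\cite[Theorem~6.14]{K}, applied to the paths stopped at times $1,2,\dots$, gives
a probability measure $\P^{\leftarrow a}_x$ on $\D$ such that
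\begin{equation}\label{local}
 Q_q(C)\longrightarrow\P^{\leftarrow a}_x(C),\qquad
 C\in\textstyle\bigcup_t\F_t.
\end{equation}

By \eqref{kill}, $Q_q(A;\,T<\zeta)=\P_x(A;\,T<\e_q\,|\,B_q)$. For bounded $T$,
\eqref{limit} is therefore a case of \eqref{local}, and the formula at fixed
times is \eqref{conv}. For arbitrary $T$ under (B2), \eqref{conv} and
\eqref{local} give
\[
 \P^{\leftarrow a}_x(A;\,T\le n,\,T<\zeta)
 =V^{-1}\E_x\big[W^{(0)}_T;\,A,\,T\le n\big].
\]
Letting $n\to\infty$ and comparing with \eqref{conv} proves \eqref{limit}.
\end{proof}

\begin{remark}
Hypothesis (B2) was used only through a bound $h_q\le c(1+h)$ for $q\le1$. Such
a bound holds automatically unless $0$ is null recurrent, and so does (A) if the
value $+\infty$ is allowed. In the transient case $r_0:=\sup_qr_q<\infty$, so
$h_q\le r_0$ and $h(y)=r_0\P_y(T_0=\infty)$. In the positive recurrent case
$\rho>0$, and $h_q(y)=qr_q\,\E_y[(1-e^{-qT_0})/q]$ gives
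$h(y)=\rho\,\E_y[T_0]$ and $h_q\le(r_1/\rho)h$. In both cases \eqref{limit}
holds for all stopping times with no further hypothesis.
\end{remark}

\subsection{Failure at an unbounded stopping time}\label{example}

We show that (A) and (B1) do not imply \eqref{limit} for all stopping times,
whatever measure is placed on its left-hand side.

Fix $\alpha\in(0,1)$. Let $\eta(\zeta>u)=u^{-\alpha}$, and let an excursion of
length $\zeta$ be the path
\[
 \epsilon_u=u\quad(0\le u<\zeta/2),\qquad
 \epsilon_u=u-\zeta\quad(\zeta/2\le u\le\zeta).
\]
Its only jump has size $\zeta$. It\^o's synthesis \cite[Chapter~V]{Bl}, with
$\beta=0$, gives a Markov process that moves upwards at unit speed and jumps
from $y>0$ to $-y$ at rate $\alpha/y$. The origin is regular and instantaneous,
and is reached from every point. Up to time $T_0$, the path from $y\ne0$ is the
path from $y/|y|$ dilated by $|y|$ in time and space. Splitting the resolvent at
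$T_0$ then shows that it preserves $C_0(\R)$, so the process is Feller.

Here $1/r_q=\Gamma(1-\alpha)q^\alpha\ge q^\alpha$, and $qr_q\to0$. For $y<0$,
\begin{equation}\label{neg}
 h_q(y)=r_q(1-e^{-q|y|})\le\min\{|y|^\alpha,\ qr_q|y|\},
\end{equation}
so $h(y)=0$. For $y>0$,
\[
 h_q(y)=(2y)^\alpha\,r_q\,\eta\big(1-e^{-q(\zeta-y)};\,\zeta>2y\big).
\]
The $\eta$-integral is at most $1/r_q$ and differs from it by $O(q)$. Hence
$h_q(y)\le(2y)^\alpha=h(y)$, and (A) holds. Since $|\epsilon_t|\le t$, (B1)
holds with $H(y)=|2y|^\alpha$ and $K\le2^\alpha$.

Take $x=0$, and let $T$ be the time of the first jump of size at least $2a$.
Then $T\ge a$ and $-T\le X_T<0$. By Lemma~\ref{key} and \eqref{neg}, for every
$n$,
\begin{equation}\label{early}
 \P_0(T\le n,\,T<\e_q\,|\,B_q)\le nqr_q/V^{(q)}\longrightarrow0.
\end{equation}
On the other hand, \eqref{comp} gives
\[
 \P_0(X_{\e_q}<0,\,B_q)=V^{(q)}\,\eta\big(e^{-q\zeta/2}-e^{-q\zeta}\big)
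 =(1-2^{-\alpha})\,\P_0(B_q),
\]
while $\P_0(\e_q\le3a\,|\,B_q)\le3aqr_q/V^{(q)}\to0$. On
$B_q\cap\{X_{\e_q}<0,\ \e_q>3a\}$, the excursion in progress at time $\e_q$ is
longer than $2a$ and has already jumped. So $T<\e_q$ almost surely on this
event, and
\begin{equation}\label{late}
 \liminf_{q\downarrow0}\P_0(T<\e_q\,|\,B_q)\ge1-2^{-\alpha}>0.
\end{equation}
A measure satisfying \eqref{limit} for this $T$ would give mass zero to each of
the events $\{T\le n,\,T<\zeta\}$, by \eqref{early}. By \eqref{late} it would
give positive mass to their union $\{T<\zeta\}$. No such measure exists.

\end{document}
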